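\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\m}{\mathfrak m}
\newcommand{\vv}{\mathfrak v}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbV}{\mathbb V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\der}{{\rm d}}
\newcommand{\Ad}{\operatorname{Ad}}

\begin{document}
\title{Curvature jets of parabolic geometries}
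\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Cartan's realization problem for regular normal parabolic geometries whose Lie algebra is complex simple, or a real form of such an algebra. We determine all types whose structure equations are formally integrable: these are all types except four infinite families. Outside these families the jets of geometries form affine spaces, which we count by a closed formula. Every value of the harmonic curvature then occurs formally, and a Zariski generic jet of any order belongs to an analytic geometry. This covers all geometries of Monge type. In the four families a hidden quadratic identity restricts the derivatives of the curvature. The obstructions are computed as local cohomology along unions of Schubert varieties of codimension two.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In his five variable paper \cite{Cartan}, Cartan attached to a Monge equation $\dot z=F(t,x,\dot x,\ddot x,z)$, $F_{\ddot x\ddot x}\neq0$, a connection with values in the exceptional Lie algebra of type $G_2$. Its main invariant is a binary quartic. Anderson, Nie and Nurowski \cite{ANN} classified the parabolic geometries that arise in a similar way from systems of ODEs. One of them has Lie algebra $\mathfrak{sp}(3,\bbR)$, lives in dimension 8, and has the flat model
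$$\dot z_{11}=\dot x_1^2,\qquad \dot z_{12}=\dot x_1\dot x_2,\qquad \dot z_{22}=\dot x_2^2 .$$
Anderson and Nurowski \cite{AN} studied the subclass $\dot z_{ij}=f_{ij}(\dot x_1,\dot x_2)$, whose main invariant is a quintic. At each stage of their reduction one checks by calculation that the structure equations are \emph{differentially closed}, that is, that $\der^2=0$ gives nothing new.

The same question can be asked about the full structure equations of any parabolic geometry. Tanaka's theory \cite{Tan,CS} attaches a regular normal Cartan connection to a given structure. It does not say which curvatures occur, or how many structures there are. Regularity is in general an overdetermined nonlinear system of PDEs, and its differential consequences might restrict the curvature at any order. Here we find all the types for which this happens.

Let $\g=\m\oplus\p$ be a complex simple Lie algebra, or a real form of one, with the gradation defined by a parabolic subalgebra $\p$. Let $\cM_n$ be the variety of solutions, up to weighted order $n$, of the structure equations of regular normal geometries of type $(\g,\p)$, written in normal coordinates at a point of the Cartan bundle. Let $T=\bigoplus_{n\geq1}T_n$ be the space of polynomial solutions of the \emph{linearized} Bianchi identity. Both are defined precisely in Sections \ref{se2} and \ref{se3}.

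\begin{definition}\label{exc}
The type $(\g,\p)$ is \emph{exceptional} if, over $\bbC$, it is isomorphic to one of the following:
\begin{itemize}
\item[i)] $A_\ell$ with crossed nodes $\{2,\ell-1\}$, $\ell\geq5$;
\item[ii)] $A_\ell$ with crossed nodes $\{1,2,\ell-1,\ell\}$, $\ell\geq4$;
\item[iii)] $\mathfrak{so}(n)$, $n\geq8$, with the stabilizer of an isotropic 3-plane;
\item[iv)] $\mathfrak{so}(n)$, $n\geq8$, with the stabilizer of a 2-plane inside an isotropic 3-plane.
\end{itemize}
\end{definition}

By Kostant's theorem, $H^\bullet(\m,\g)$ is a sum of irreducible modules $H_w$ labelled by elements $w$ of the Hasse diagram $W^\p$. Write $|w|$ for the length of $w$ and $h(w)$ for the homogeneity of $H_w$. The components of the \emph{harmonic curvature} are labelled by
$$S=\{w\in W^\p:\ |w|=2,\ h(w)>0\}.$$
Let $\langle S\rangle$ be the set of $w\in W^\p$ lying, in the Bruhat order, at or above an element of $S$.

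\begin{theorem}\label{main}
\begin{itemize}
\item[A)] Suppose that $(\g,\p)$ is not exceptional. Then all the maps $\cM_{n+1}\to\cM_n$ are onto, and there are compatible $G_0$-equivariant polynomial isomorphisms $\cM_n\cong T_1\oplus\dots\oplus T_n$, where
\begin{equation}\label{poin}
\sum_{n\geq1}\dim T_n\,t^n=\frac{\sum_{w\in\langle S\rangle}(-1)^{|w|}\dim H_w\;t^{h(w)}}{\prod_{i\geq1}(1-t^i)^{\dim\g_{-i}}}.
\end{equation}
For every $n$, the jets of analytic geometries contain a nonempty Zariski open subset of $\cM_n$.
\item[B)] Suppose that $(\g,\p)$ is exceptional. Then some map $\cM_{n+1}\to\cM_n$ is not onto. Moreover, there is a nonzero quadratic map on $T$ which vanishes at every $\phi\in T$ that is the first variation of the curvature in a smooth family of regular normal geometries starting at the flat model.
\end{itemize}
\end{theorem}

Moving the point in its fiber involves only $\dim P$ parameters. Up to this number, (\ref{poin}) therefore counts the local invariants. The exceptional types include the CR structures of codimension four modelled on $\mathfrak{su}(p,q)$, $p+q\geq6$, and the $(3m,3m+3)$ distributions modelled on $\mathfrak{so}(m+6)$, $m\geq2$.

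To our knowledge the problem has so far been treated one type at a time. There are the normal form of Chern and Moser \cite{CM}, the conformal jet isomorphism theorem of Fefferman and Graham \cite{FG}, and the counts collected by Kruglikov \cite{Kr}. Minchev and Slov\'ak \cite{MS} settled the quaternionic contact case by Cartan's test, a method surveyed in \cite{Br}. Kruglikov and The \cite{KT} realized one extremal vector in each harmonic component, for almost all complex and split types. The relation between first order deformations and the BGG complex is due to \v Cap \cite{Cap2}.

Our proof attaches to $S$ a union $Z$ of Schubert varieties of codimension two, and places the obstructions in the third local cohomology along $Z$. For the non-exceptional types this group vanishes, usually because $Z$ is locally cut out by two equations. For the exceptional types we identify the quadratic obstruction with a Poisson bracket and compute it.

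The formal statements in Theorem \ref{main} concern all jets. Analytic realization is proved only for generic jets, whereas \cite{MS} obtain it for all jets of their type. We do not treat real algebras whose complexification is not simple.

\section{Flat model and the linearized Bianchi identity}\label{se2}

Weights, flag varieties and cohomology always refer to the complexification. General background can be found in \cite{CS}.

\subsection{Kostant's cohomology}
We write $\g=\bigoplus\g_i$, $\m=\bigoplus_{i<0}\g_i$ and $\p=\g_0\oplus\p_+$, and we denote by $E$ the grading element. The simple roots $\alpha_i$ are numbered as in Bourbaki, $\Sigma$ is the set of crossed nodes, and $\theta=\sum\theta_i\alpha_i$ is the highest root. The Killing form $\langle\,,\rangle$ identifies
$$C^q=\Lambda^q\m^*\otimes\g=\Lambda^q\p_+\otimes\g ,$$
which is a $\p$-module. The eigenvalue of $E$ on $C^q$ is the \emph{homogeneity}, and $C^q_+$ is the part of positive homogeneity. The differential of $\m$ is $\partial$. Kostant's codifferential $\partial^*$ is $\p$-equivariant and satisfies
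\begin{equation}\label{cod}
\partial^*(e\wedge\psi)=-e\cdot\psi-e\wedge\partial^*\psi,\qquad e\in\p_+ .
\end{equation}

We use Kostant's theorem \cite{Ko} in the following form. The operator $\Box=\partial\partial^*+\partial^*\partial$ is a scalar on each $\g_0$-isotypic component, and $C^q=\operatorname{im}\partial\oplus\ker\Box\oplus\operatorname{im}\partial^*$. The kernel of $\Box$ on $C^q$ is the sum of the $H_w$ with $w\in W^\p$, $|w|=q$. The module $H_w$ occurs once in $C^\bullet$. Its lowest weight is
$$\mu_w=\rho-w(\theta+\rho),$$
and its lowest weight vector has the form $e_{\beta_1}\wedge\dots\wedge e_{\beta_q}\otimes e_{-w\theta}$. In particular $h(w)=\mu_w(E)$. If $w'\geq w$, then $\mu_{w'}-\mu_w$ is a sum of positive roots.

\subsection{Polynomial forms}
Let $N=\exp\m$, and let $\omega_0=\sum e^i\otimes X_i$ be its Maurer--Cartan form. Here $(X_i)$ is a graded basis of $\m$, regarded as left invariant vector fields. Let $\cR$ be the ring of polynomials on $N$, in which the coordinates on $\g_{-i}$ have weight $i$. Using $\omega_0$ we identify the polynomial $\g$-valued $q$-forms with $\Omega^q=\cR\otimes C^q$. The \emph{degree} of a term is its polynomial weight plus its homogeneity. The differential
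$$D=\der+[\omega_0,\cdot\,]=\partial+\sum e^i\wedge X_i$$
preserves the degree. The solutions of the linearized Bianchi identity form the space
$$T=\{\phi\in\cR\otimes C^2_+:\ \partial^*\phi=0,\ D\phi=0\},$$
and $T_n$ is its part of degree $n$.

For a form $a$ put $\tilde a_g=\Ad_g a_g$, $g\in N$. This turns $D$ into $\der$. Hence $\Omega^\bullet$ is a resolution of $\g$. Let $R$ be the ordinary Euler field of the vector space $\m\cong N$, and call a 1-form $a$ \emph{radial} if $a(R)=0$. By the Poincar\'e lemma, every $D$-closed 2-form is $Da$ for a unique radial $a$, and $a$ has the same degree.

The next lemma is the linear case of \v Cap's improved Bianchi identity \cite{Cap1}. We include the proof because it will be used again.

\begin{lemma}\label{sub}
Let $\bbV\subset C^2$ be a $\p$-submodule. If the harmonic part of $\phi\in T$ has values in $\bbV$, then so does $\phi$.
\end{lemma}
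\begin{proof}
We may assume $\bbV\subset\ker\partial^*$. Write $\phi=\phi'+\phi''$, with $\phi'$ in $\bbV$ and $\phi''$ in a $\g_0$-invariant complement of $\bbV$ in $\ker\partial^*$. Both summands are stable under $\Box$, and $\phi''$ has no harmonic part. By (\ref{cod}),
$$0=\partial^*D\phi=\Box\phi-\sum e^i\cdot X_i\phi .$$
The last sum preserves $\bbV$ and raises homogeneity. So $\Box$ kills the component of $\phi''$ of lowest homogeneity, and therefore $\phi''=0$.
\end{proof}

\subsection{Truncation by weights}
Let $\Gamma$ be a set of weights that is stable under adding positive roots. For a $\g_0$-module $V$, let $V_\Gamma$ be the largest submodule with all weights in $\Gamma$. It is the sum of the isotypic components whose lowest weight is in $\Gamma$. The space $C^\bullet_\Gamma$ is stable under $\p$, $\partial$, $\partial^*$ and $e^i\wedge$. Thus $\Omega_\Gamma=\cR\otimes C_\Gamma$ is a subcomplex. Put
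$$T_\Gamma=\{\phi\in\Omega^2_\Gamma:\ \partial^*\phi=0,\ D\phi=0\}.$$

\begin{lemma}\label{norm}
For every $\phi\in\Omega^2_\Gamma$ there is $b\in\Omega^1_\Gamma$ with $\partial^*(\phi-Db)=0$. If $\Gamma$ contains no $\mu_w$ with $w\in W^\p$, $|w|=1$, then $T_\Gamma\to H^2(\Omega_\Gamma)$ is an isomorphism.
\end{lemma}
\begin{proof}
On $\cR\otimes(C^1_\Gamma\cap\operatorname{im}\partial^*)$, the operator $\partial^*D$ is the invertible operator $\Box$ plus a term raising homogeneity. So it is invertible. This gives $b$, and also the surjectivity.

Now let $b\in\Omega^1_\Gamma$ and $\partial^*Db=0$. The component $b_0$ of lowest homogeneity satisfies $\partial^*\partial b_0=0$, hence $\partial b_0=0$. By the assumption on $\Gamma$ we have $b_0=\partial c$ with $c\in\Omega^0_\Gamma$. Replacing $b$ by $b-Dc$ raises the lowest homogeneity and does not change $Db$. After finitely many steps we get $Db=0$.
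\end{proof}

\subsection{Schubert varieties}
Let $G$ be the simply connected complex group, $B\subset P$ the Borel subgroup, and $B_-\subset P_-=NG_0$ the opposite subgroups. On $\cF=G/B$ consider the line bundle $\cL=G\times_B\bbC_{-\theta}$, whose space of sections is $\g$. The $P_-$-orbits in $\cF$ are $O_w=P_-wB/B$, $w\in W^\p$, and $O_w$ has codimension $|w|$.

We need the geometric form of the BGG resolution. It is due to Kempf \cite{Ke} and Brylinski \cite{Bry} for $P=B$, and to Murray and Rice \cite{MR} in general (see \cite{FKT} for corrections). The cohomology of $\cL$ with supports in $O_w$ is concentrated in degree $|w|$. There it is the dual of a generalized Verma module, isomorphic over $P_-$ to $\cK_w=\cR\otimes H_w$. The Cousin complex $\cK^q=\bigoplus_{|w|=q}\cK_w$ is a resolution of $\g$. If $Z$ is a closed union of orbits, the subcomplex formed by the $\cK_w$ with $O_w\subset Z$ is the Cousin complex of $Z$, and it computes $H^\bullet_Z(\cF,\cL)$.

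Let $\cK_\Gamma$ be the sum of the $\cK_w$ with $\mu_w\in\Gamma$.

\begin{proposition}\label{comp}
$\cK_\Gamma$ is a subcomplex, and $H^q(\Omega_\Gamma)\cong H^q(\cK_\Gamma)$ as $P_-$-modules.
\end{proposition}
\begin{proof}
The module $\cR\otimes V$ is induced from the reductive group $G_0$. So it is injective among rational $P_-$-modules, and the two resolutions $\Omega$ and $\cK$ of $\g$ are equivariantly homotopy equivalent. Frobenius reciprocity gives
$$\operatorname{Hom}_{P_-}(\cR\otimes V_\Gamma,\cR\otimes V')=\operatorname{Hom}_{G_0}(\cR\otimes V_\Gamma,V').$$
All weights of $\cR\otimes V_\Gamma$ lie in $\Gamma$. Hence every equivariant map $\cR\otimes V\to\cR\otimes V'$ sends $\cR\otimes V_\Gamma$ into $\cR\otimes V'_\Gamma$. The differentials, the equivalences and the homotopies therefore all restrict.
\end{proof}

From now on, unless we say otherwise,
$$\Gamma=\{\mu_{w_1}+\dots+\mu_{w_r}+\nu\},\qquad Z=\bigcup_{w\in\langle S\rangle}O_w,$$
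where $r\geq1$, $w_i\in S$, and $\nu$ is a possibly empty sum of positive roots. Then $\Gamma+\Gamma\subset\Gamma$, and $E$ is positive on $\Gamma$. Lemma \ref{sub} gives $T=T_\Gamma$.

If $w\in W^\p$, $|w|\leq2$ and $\mu_w\in\Gamma$, then $w\in S$. For $|w|=2$ this is the definition of $S$. For $|w|<2$ we have $h(w)\leq0$, except for $w=s_1$ in the projective and contact projective types. In these types $h(s_1)=1$, while $h\geq2$ on $S$. Lemma \ref{norm} and Proposition \ref{comp} now give
\begin{equation}\label{TH}
T\cong H^2_Z(\cF,\cL).
\end{equation}

\section{The structure equations and their jets}\label{se3}

\subsection{Normal coordinates}
Take a regular normal geometry and a point $u$ of its Cartan bundle. Flowing from $u$ for unit time along the constant vector field of $X\in\m$ gives a local section, parametrized by $\m\cong N$. The Cartan connection pulls back to $\omega=\omega_0+A$, with $A$ radial. Let $\vartheta$ and $\gamma$ be the $\m$-part and the $\p$-part of $\omega$. The structure equations read
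\begin{equation}\label{str}
DA+\tfrac12[A,A]=\kappa(\vartheta),\qquad \kappa\ \text{has values in}\ C^2_+\cap\ker\partial^* .
\end{equation}
Here $\kappa(\vartheta)$ is the 2-form with coefficients $\kappa$ in the coframe $\vartheta$.

Since $A$ is radial, (\ref{str}) determines its Taylor series from that of $\kappa$, by induction on the ordinary order of vanishing. The same induction shows that all terms of $A$ have positive degree. Conversely, any solution of (\ref{str}) near the origin defines a regular normal geometry on a trivial $P$-bundle.

\begin{definition}
$\cM_n$ is the set of pairs $(A,\kappa)$, where $A\in\Omega^1$ is radial and $\kappa\in\cR\otimes(C^2_+\cap\ker\partial^*)$, which have only terms of degrees $1,\dots,n$ and satisfy (\ref{str}) in these degrees. The points of $\cM_\infty=\varprojlim\cM_n$ are the \emph{formal geometries}.
\end{definition}

For $(A,\kappa)\in\cM_{n-1}$, let $\varepsilon_n$ be the part of degree $n$ of $DA+\frac12[A,A]-\kappa(\vartheta)$. It is a polynomial in $(A,\kappa)$ without linear terms. The points of $\cM_n$ over $(A,\kappa)$ are the pairs $(A+a,\kappa+\phi)$ in which $a$ is radial, $\phi$ has values in $C^2_+\cap\ker\partial^*$, both have degree $n$, and
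\begin{equation}\label{step}
Da-\phi=-\varepsilon_n .
\end{equation}
The solutions of the homogeneous equation correspond to the elements $\phi\in T_n$.

Suppose that all the maps $\cM_n\to\cM_{n-1}$ are onto. For each $n$ choose a $G_0$-equivariant right inverse of $(a,\phi)\mapsto Da-\phi$ on its image. By induction we obtain compatible equivariant polynomial isomorphisms
\begin{equation}\label{par}
T_1\oplus\dots\oplus T_n\cong\cM_n,\qquad \kappa=\phi+(\text{terms at least quadratic in }\phi).
\end{equation}

\subsection{The obstruction}
Let $(V_i)$ be the frame dual to $\vartheta$, and put $\nabla_i\psi=V_i\psi+\gamma(V_i)\cdot\psi$. For $\phi,\psi\in C^2$, let $\iota_\phi\psi\in C^3$ be the cyclic sum of $\psi(\phi(\cdot,\cdot)\bmod\p,\cdot)$. Define
$$\beta(\psi)=\partial\psi+\sum e^i\wedge\nabla_i\psi+\iota_\psi\psi .$$
For \emph{any} $\omega=\omega_0+A$ we can write $\der\omega+\frac12[\omega,\omega]=\tilde\kappa(\vartheta)$. The Bianchi identity is then $\beta(\tilde\kappa)=0$ \cite[\S1.5]{CS}.

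\begin{proposition}\label{obs}
If $H^3(\Omega_\Gamma)=0$, then all the maps $\cM_n\to\cM_{n-1}$ are onto.
\end{proposition}
\begin{proof}
The linear equation (\ref{step}) with real data has a real solution as soon as it has a complex one. So we work over $\bbC$. We prove by induction that the maps are onto and that $\kappa\in\Omega^2_\Gamma$ at every point of $\cM_n$.

Let $(A,\kappa)\in\cM_{n-1}$. The true curvature of $\omega_0+A$ is $\tilde\kappa=\kappa+\varepsilon_n+\cdots$, where the dots have degree greater than $n$. The operator $\sum e^i\wedge(\nabla_i-X_i)$ raises the degree, and $\tilde\kappa$ has positive degree. Hence the part of degree $n$ of $\beta(\tilde\kappa)=0$ is
$$D\varepsilon_n=-\beta(\kappa)_n .$$
Now $\beta(\kappa)$ has values in $C^3_\Gamma$. For its first two terms this follows from the stability of $C_\Gamma$, and for the third from $\Gamma+\Gamma\subset\Gamma$. So $D\varepsilon_n$ is a cocycle of $\Omega_\Gamma$, and it equals $D\phi$ for some $\phi\in\Omega^2_\Gamma$ of degree $n$. By Lemma \ref{norm} we may take $\partial^*\phi=0$. The closed form $\phi-\varepsilon_n$ is $Da$ for a radial $a$, and this solves (\ref{step}). In any other solution $\phi$ changes by an element of $T_n\subset\Omega^2_\Gamma$.
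\end{proof}

\section{The non-exceptional types}\label{se4}

\subsection{The list of harmonic curvatures}
Put $m_i=(\theta+\rho)(\alpha_i^\vee)$ and $a_{jk}=-\alpha_k(\alpha_j^\vee)$. For $w$ in the Weyl group write
$$\mu_w=-\theta+\sum n_i(w)\alpha_i .$$
We abbreviate $s_js_k$ to $(jk)$. This element is in $W^\p$ if and only if $j\in\Sigma$, and either $k\in\Sigma$ or $k$ is a neighbour of $j$. Its only nonzero coefficients are
\begin{equation}\label{njk}
n_k=m_k,\qquad n_j=m_j+a_{jk}m_k .
\end{equation}
It belongs to $S$ when, in addition, $\sum_{i\in\Sigma}n_i>\sum_{i\in\Sigma}\theta_i$. For the classical algebras, with $\ell\geq2$ in type $A$ and $\ell\geq3$ in type $B$, all $m_i$ equal 1 except
$$m_1=m_\ell=2\ \ (A_\ell),\qquad m_2=2\ \ (B_\ell,D_\ell),\qquad m_1=3\ \ (C_\ell).$$

The types with $S\neq\emptyset$ were classified by Yamaguchi \cite{Ya}, and the sets $S$ are tabulated in \cite{KT}. They can also be read off from (\ref{njk}). We list them up to isomorphism.

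First, $S$ consists of \emph{all} the elements of $W^\p$ of length two for
\begin{gather*}
A_\ell\{k\},\ A_\ell\{1,\ell\},\ A_3\{1,2\},\ A_3\{1,2,3\},\ A_4\{2,3\},\\
B_\ell\{1\},\ B_\ell\{2\},\ B_\ell\{\ell\},\ C_\ell\{1\},\ C_\ell\{\ell\},\ C_2\{1,2\},\ C_3\{2\},\ D_\ell\{1\},\ D_\ell\{2\},\ D_\ell\{\ell\},\\
G_2\{1\},\ G_2\{2\},\ F_4\{1\},\ E_6\{1\},\ E_6\{2\},\ E_7\{1\},\ E_7\{7\},\ E_8\{8\}.
\end{gather*}

Next come the exceptional types. In cases i) and ii) of Definition \ref{exc} we have $S=\{(21),(\ell-1,\ell)\}$. In cases iii) and iv) with $n\geq9$ we have $\Sigma=\{3\}$ or $\{2,3\}$, and $S=\{(32)\}$. For $n=8$ we have $\Sigma=\{3,4\}$ or $\{2,3,4\}$, and $S=\{(32),(42)\}$.

The remaining types are those of Table \ref{tab}. They fall into four classes.
\begin{itemize}
\item[I.] There are a node $j$ and a set of nodes $J\ni j$ such that $S$ consists of the $(jk)$ with $k$ a neighbour of $j$, and of the $(jk)$ and $(kj)$ with $k\in J\setminus\{j\}$.
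\item[II.] $S=\{(jk),(kj)\}$.
\item[III.] $S=\{(jk)\}$, where $j$ is the only neighbour of $k$.
\item[IV.] The family $A_\ell\{1,\ell-1\}$.
\end{itemize}

\begin{table}[ht]
\footnotesize
\begin{tabular}{lllll}
\toprule
class&$\g$&$\Sigma$&$S$&$j;\ J$\\
\midrule
I&$A_\ell$, $\ell\geq4$&$\{1,2\}$; $\{1,2,s\}$, $3\leq s<\ell$&$(12),(21)$&$1;\{1,2\}$\\
&$B_\ell,C_\ell$, $\ell\geq3$&$\{1,2\}$&$(12),(21)$&$1;\{1,2\}$\\
&$D_\ell$, $\ell\geq4$&$\{1,2\}$&$(12),(21)$&$1;\{1,2\}$\\
&$A_\ell$, $\ell\geq4$&$\{1,2,\ell\}$&$(12),(21),(1\ell)$&$1;\{1,2,\ell\}$\\
&$A_\ell$&$\{1,s\}$, $3\leq s\leq\ell-2$&$(12),(1s)$&$1;\{1,s\}$\\
&$C_\ell$, $\ell\geq3$&$\{1,\ell\}$&$(12),(1\ell)$&$1;\{1,\ell\}$\\
&$A_\ell$, $\ell\geq5$&$\{2,3\}$&$(21),(23),(32)$&$2;\{2,3\}$\\
&$B_3$&$\{1,3\}$; $\{2,3\}$; $\{1,2,3\}$&$(32)$&$3;\{3\}$\\
&$C_3$&$\{2,3\}$&$(21),(23)$&$2;\{2\}$\\
&$D_\ell$, $\ell\geq5$&$\{1,\ell\}$; $\{1,2,\ell\}$&$(12)$&$1;\{1\}$\\
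&$G_2$&$\{1,2\}$&$(12)$&$1;\{1\}$\\
\midrule
II&$A_\ell$&$\{s,s+1\}$, $3\leq s\leq\ell-3$&$(s,s+1),(s+1,s)$\\
&$A_\ell$&$\{1,s,\ell\}$, $3\leq s\leq\ell-2$&$(1\ell)$\\
\midrule
III&$A_\ell$&$\{2,s\}$, $4\leq s\leq\ell-2$&$(21)$\\
&$A_\ell$&$\{1,2,s,t\}$, $3\leq s<t$, $s\leq\ell-2$&$(21)$\\
&$C_\ell$, $\ell\geq4$&$\{2\}$; $\{2,\ell\}$&$(21)$\\
&$C_\ell$&$\{1,2,s\}$, $3\leq s\leq\ell$&$(21)$\\
&$C_\ell$, $\ell\geq4$&$\{\ell-1\}$; $\{\ell-1,\ell\}$&$(\ell-1,\ell)$\\
\midrule
IV&$A_\ell$, $\ell\geq4$&$\{1,s\}$, $s=\ell-1$&$(12),(1s),(s\ell)$\\
\bottomrule
\end{tabular}
\medskip
\caption{The remaining types with $S\neq\emptyset$.}\label{tab}
\end{table}

\subsection{Two equations for $Z$}

\begin{proposition}\label{van}
For a non-exceptional type, $H^q_Z(\cF,\cL)=0$ for all $q\neq2$.
\end{proposition}
\begin{proof}
The case $S=\emptyset$ is trivial. If $S$ contains all the elements of length two, the Cousin complex of $Z$ is $\cK^{\geq2}$, and the claim follows from the exactness of $\cK$. It remains to treat Table \ref{tab}, for $q\geq3$.

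The local cohomology sheaves $\underline H^q_Z(\cL)$ are modules over the differential operators on the dominant line bundle $\cL$. By the theorem of Beilinson and Bernstein \cite{BB}, such modules have no higher cohomology. It is therefore enough to show that $\underline H^q_Z(\cO)=0$ for $q\geq3$. We may check this after the faithfully flat pullback to $G$. There $Z$ becomes the union of the cells $B_-wB$, with $w$ any element of the Weyl group at or above an element of $S$. Recall that local cohomology along the zero set of $r$ functions vanishes in degrees greater than $r$.

Let $v_j$ be a highest weight vector of the fundamental representation with highest weight $\varpi_j$, and put $v_j'=e_{-\alpha_j}v_j$. Let $\lambda_j$, $\lambda_j'$ be the coordinates along these two weight lines. Define
$$\Delta_j(g)=\lambda_j(gv_j),\qquad\Delta_j'(g)=\lambda_j(gv_j'),\qquad\Delta_j''(g)=\lambda_j'(gv_j).$$
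For $g\in B_-wB$, the vector $gv_j$ is a nonzero vector of weight $w\varpi_j$ plus vectors of lower weight. So $\Delta_j(g)=0$ exactly when $w\varpi_j\neq\varpi_j$. Similarly, $\Delta_j(g)=\Delta_j''(g)=0$ exactly when $w\varpi_j\notin\{\varpi_j,s_j\varpi_j\}$. Transposition exchanges $\Delta_j'$ with $\Delta_j''$, up to scale, and $w$ with $w^{-1}$. Thus on $B_-wB$
\begin{align*}
\Delta_j=0&\iff w\geq s_j,\\
\Delta_j=\Delta_j'=0&\iff w\geq s_js_k\ \text{for a neighbour $k$ of $j$},\\
\Delta_j=\Delta_j''=0&\iff w\geq s_ks_j\ \text{for a neighbour $k$ of $j$}.
\end{align*}
Consequently $Z$ is given by the equations
$$\text{I:}\ \ \Delta_j=\Delta_j'\prod_{k\in J\setminus\{j\}}\Delta_k=0,\qquad\text{II:}\ \ \Delta_j=\Delta_k=0,\qquad\text{III:}\ \ \Delta_k=\Delta_k''=0 .$$

In class IV we have $Z=Z_1\cup Z_2$, with $Z_1=\{\Delta_1=\Delta_1'\Delta_s=0\}$ and $Z_2=\{\Delta_\ell=\Delta_\ell''=0\}$. The function $\Delta_s$ vanishes on $Z_2$, so $Z_1\cap Z_2=\{\Delta_1=\Delta_\ell=\Delta_\ell''=0\}$. For $q\geq3$ both ends of the Mayer--Vietoris sequence
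$$\underline H^q_{Z_1}\oplus\underline H^q_{Z_2}\longrightarrow\underline H^q_Z\longrightarrow\underline H^{q+1}_{Z_1\cap Z_2}$$
therefore vanish.
\end{proof}

\subsection{Weights of the nonlinear terms}
The complex $\cK_\Gamma$ could be larger than the Cousin complex of $Z$. In the degree that matters, it is not.

\begin{proposition}\label{three}
For a non-exceptional type, if $w\in W^\p$, $|w|=3$ and $\mu_w\in\Gamma$, then $w\in\langle S\rangle$.
\end{proposition}
\begin{proof}
Again only Table \ref{tab} needs attention. We use three observations.
\begin{itemize}
\item[a)] $n_j(w)>0$ if and only if $w\geq s_j$.
\item[b)] If $n_j(w)>m_j$, then $w\geq s_js_k$ for a neighbour $k$ of $j$. Otherwise $s_j$ would occur once in a reduced word, with no neighbour to its right, and then $n_j=m_j$.
\item[c)] Let $c_i\geq0$ and $c\geq\sum c_i\theta_i$. If $\sum c_in_i\geq c$ on $S$, then the same inequality holds for every $w$ with $\mu_w\in\Gamma$. This follows from the definition of $\Gamma$.
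\end{itemize}

\emph{Class I.} In each row, (\ref{njk}) gives on $S$
$$n_j\geq\theta_j,\qquad\sum_{i\in J}n_i>\sum_{i\in J}\theta_i\geq m_j .$$
By c) the same holds for $w$. So $w\geq s_j$, and either $w\geq s_k$ for another $k\in J$, or $n_j(w)>m_j$. In both cases $w\in\langle S\rangle$.

\emph{Class II.} Here c) gives $n_j(w)\geq1$ and $n_k(w)\geq1$. So $w$ contains both reflections.

\emph{Class III.} The pair $(n_k,n_j)$ of the element of $S$ is $(2,3)$ in type $A$, $(3,4)$ for $(21)$ in type $C$, and $(1,3)$ for $(\ell-1,\ell)$. By c) these are lower bounds for $w$. In particular $w$ contains $s_j$ and $s_k$. Suppose $w\not\geq s_js_k$. Then $s_j$ occurs once, to the right of $s_k$, and $n_j(w)\leq m_j+a_{ji}m_i$, where $s_i$ is the third letter. In the three cases this is at most $2$, $3$ and $2$ respectively, a contradiction.

\emph{Class IV.} By c), $w$ satisfies $n_1+n_s\geq3$ and $2n_1+n_s+n_\ell\geq5$. If $n_1>0$, then either $n_s>0$ and $w\geq(1s)$, or $n_1\geq3$ and $w\geq(12)$. Suppose that $n_1=0$ and $w\not\geq(s\ell)$. If $s_\ell$ occurs in $w$, it stands to the left of $s_s$. Then $n_s\leq2$, against the first inequality. If it does not occur, then $n_s\leq3$ and $n_\ell=0$, against the second.
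\end{proof}

By Propositions \ref{comp}, \ref{three} and \ref{van},
$$H^3(\Omega_\Gamma)=H^3(\cK_\Gamma)=H^3_Z(\cF,\cL)=0 .$$
Proposition \ref{obs} and (\ref{par}) now give the first assertions of Theorem \ref{main} A). Formula (\ref{poin}) follows from (\ref{TH}) and Proposition \ref{van}, by taking the Euler characteristic of the Cousin complex of $Z$ in each degree.

\subsection{Analytic geometries}
We use the generic involutivity theorem \cite{Ma} together with the Cartan--K\"ahler theorem. Combined, they say the following. For a prime differential ideal $\mathcal J$ of differential polynomials there is $H\notin\mathcal J$ such that every formal solution of $\mathcal J$ with $H(0)\neq0$ agrees, to any prescribed order, with an analytic solution. If the ideal and the formal solution are real, the analytic solution can be taken real.

\begin{proposition}\label{ana}
For a non-exceptional type, the jets of analytic geometries contain a nonempty Zariski open subset of $\cM_n$.
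\end{proposition}
\begin{proof}
Consider the polynomial system
$$\der\omega+\tfrac12[\omega,\omega]=\kappa(\vartheta),\qquad y\det\vartheta=1 .$$
The unknowns are a $\g$-valued 1-form $\omega$ in $\dim\m$ variables, a function $\kappa$ with values in $C^2_+\cap\ker\partial^*$, and a function $y$. No gauge condition is imposed. Let $\mathcal J$ be the radical differential ideal of this system.

Every formal solution at the origin comes from a point of $\cM_\infty$ by a formal change of coordinates and a formal gauge transformation $\exp q$, where $q$ is $\p$-valued and $q(0)=0$. Take as parameters the components of $\phi\in\prod T_k$ in (\ref{par}), and the Taylor coefficients of $q$ and of the change of coordinates. These parameters are independent. The Taylor coefficients of the solution are polynomials in them and in the inverse of the Jacobian at the origin. By the Nullstellensatz, which holds over $\bbC$ in countably many variables, $\mathcal J$ is the kernel of this substitution. Hence $\mathcal J$ is prime.

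Up to a power of the Jacobian, $H$ becomes a nonzero polynomial in the parameters. Expand it in the parameters other than $\phi_1,\dots,\phi_n$, and choose a nonzero coefficient. Wherever this coefficient does not vanish, the other parameters can be chosen so that $H(0)\neq0$. In the real case they can be chosen real. An analytic solution agreeing with this formal one to high enough order has the prescribed jet in $\cM_n$.
\end{proof}

This completes the proof of Theorem \ref{main} A).

\begin{corollary}\label{harm}
For a non-exceptional type, every element of $H^2_+(\m,\g)$ is the harmonic curvature at a point of a formal geometry. A Zariski generic element is the harmonic curvature at a point of an analytic geometry.
\end{corollary}
\begin{proof}
A constant harmonic cochain of homogeneity $n$ belongs to $T_n$. So in solving (\ref{step}) we can prescribe the harmonic part of $\kappa(0)$ in homogeneity $n$. Now apply Proposition \ref{ana}.
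\end{proof}

\subsection{Monge geometries}
In a Monge gradation, $\g_{-1}$ contains an abelian hyperplane. So every scalar component of the bracket $\Lambda^2\g_{-1}\to\g_{-2}$ has rank at most two. In each exceptional type some component has rank at least four. Thus Theorem \ref{main} A) and Corollary \ref{harm} apply to \emph{all} the geometries of Monge type in \cite{ANN}.

The geometry of \cite{AN} is $C_3\{2,3\}$. The elements of $W^\p$ outside $\langle S\rangle$ are $1$, $s_2$, $s_3$ and $s_3s_2$. Their pairs $(\dim H_w,h(w))$ are $(3,-3)$, $(4,-2)$, $(3,-2)$ and $(4,0)$. Since $\cK$ resolves $\g$, formula (\ref{poin}) becomes
$$\sum_i\dim\g_i\,t^i+\frac{t^{-3}(4t^2+4t-3)}{(1-t)^2(1-t^2)^2(1-t^3)^3}=7t+21t^2+43t^3+\cdots.$$
The first coefficient counts the quintic of \cite{AN} and the scalar component described by Gutt \cite{Gutt}. The growth is that of five functions of seven variables, with weights $1,1,2,2,3,3,3$.

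\section{The exceptional types}\label{se5}

In this section the exceptional parabolic is called $\p'$, and primes mark the objects attached to it. The sets $S$, $\Gamma$ and $Z$ are those of $\p'$. The letter $\p$ denotes the parabolic of depth two containing $\p'$, namely $A_\ell\{2,\ell-1\}$ with $\ell\geq4$, or the stabilizer of the isotropic 3-plane. All other unprimed objects refer to $\p$. Note that $S\subset W^\p\subset W^{\p'}$. Put
$$\vv=\g_{-1}\oplus\p .$$
For $w\in S$ we have $h(w)=1$ and $(w\theta)(E)=1$. By the form of Kostant's lowest weight vectors, the harmonic cochains labelled by $S$ have values in $\vv$, both for $\p$ and for $\p'$.

\begin{lemma}\label{val}
The elements of $T'$ and of $T_\Gamma$, and the curvatures of the formal geometries of type $(\g,\p')$, have values in $\vv$.
\end{lemma}
\begin{proof}
For $T'$ and $T_\Gamma$ apply Lemma \ref{sub}. For a formal geometry take $\bbV=\ker\partial^*\cap(\Lambda^2\p'_+\otimes\vv)$ and split $\kappa=\kappa_1+\kappa_2$ as in the proof of that lemma, with $\kappa_1$ in $\bbV$. The Bianchi identity gives
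$$\Box\kappa-\sum e^i\cdot\nabla_i\kappa+\partial^*\iota_\kappa\kappa=0 .$$
The term $\partial^*\iota_\kappa\kappa_1$ lies in $\bbV$. By regularity, $\iota_\kappa$ raises homogeneity. As before, $\Box$ kills the lowest component of $\kappa_2$, so $\kappa_2=0$.
\end{proof}

\subsection{The twistor space}
The construction below is a Penrose transform in the sense of \cite{BE}. Let $\cN=G\cdot e_\theta$ be the minimal nilpotent orbit, with its Lie--Poisson bracket. Put $Y=G_0\cdot e_\theta\subset\g_2$, and let $U=N\cdot Y$. This is the set of $\zeta\in\cN$ with nonzero $\g_2$-component. Let $\cH^q$ be the part of $H^q(U,\cO)$ which is homogeneous of degree one in $\zeta$.

The orbit $O_w$ projects into $\mathbb PU\subset\mathbb P\cN$ exactly when $(w\theta)(E)=2$. This fails if $w$ lies above an element of $S$. If $w\in W^\p$ lies above no element of $S$, then it contains no simple reflection that moves $\theta$. Indeed, in type $A$ the first $s_1$ of a reduced word would be preceded by an $s_2$, and similarly for $s_\ell$. In the orthogonal case a reduced word starts with a crossed node, so an $s_2$ would produce an element of $S$.

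It follows that $\cF\setminus Z$ is a bundle of flag varieties over $\mathbb PU$, and $\cL$ is the pullback of $\cO(1)$. Since $\cL$ has no higher cohomology on $\cF$, we get $\cH^1\cong H^2_Z(\cF,\cL)$. The grading element $E'$ is positive on $\Gamma$, so $\Gamma$ contains no $\mu_w$ with $w\in W^\p\setminus S$, $|w|\leq2$. The proof of (\ref{TH}) therefore applies, and gives an isomorphism of graded spaces
\begin{equation}\label{dim}
T_\Gamma\cong\cH^1 .
\end{equation}

We need an explicit map as well. Consider
$$\pi:N\times Y\to U,\qquad\pi(g,\xi)=\zeta=\Ad_g\xi .$$
This is a homogeneous fibration whose fiber is a unipotent group. Its vertical vectors at $(g,\xi)$ are the $X\in\m$ with $[X,\xi]=0$. Cover $U$ by affine open cones $U_i$. Over each of them, and over their intersections, the algebraic Poincar\'e lemma holds for the differential $\der_\pi$ along the fibers.

For $a\in\Omega^q$ define the form $\tau(a)=\langle\xi,a\rangle=\langle\zeta,\tilde a\rangle$ on $N\times Y$. Then
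\begin{equation}\label{dtau}
\der\tau(a)=\tau(Da)+\langle\der\zeta\wedge\tilde a\rangle .
\end{equation}
The last term vanishes on the fibers, and $\tau$ kills the forms with values in $\vv$. Let $a\in\Omega^1$ be such that $\phi=Da$ has values in $\vv$. Then on the fibers over $U_i$ we have $\tau(a)=\der_\pi k_i$, with $k_i$ homogeneous of degree one in $\xi$. The differences $f_{ij}=k_j-k_i$ descend to $U_i\cap U_j$. They define a class $f(\phi)\in\cH^1$, which depends only on $\phi$.

\begin{proposition}\label{onto}
The map $T'\to\cH^1$, $\phi\mapsto f(\phi|_N)$, is onto.
\end{proposition}
\begin{proof}
We first show that $f$ is injective on $T_\Gamma$. Let $\phi=Da\in T_\Gamma$ and $f(\phi)=0$. Then the $k_i$ can be chosen to glue to a global function. The variety $\mathbb PY$ is $\mathbb P^1\times\mathbb P^1$ or $\mathbb P^2$, so this function is $\tau(c)$ with $c\in\cR\otimes\g_{-2}$. Replacing $a$ by $a-Dc$, we get
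\begin{equation}\label{kill}
\langle\xi,a(X)\rangle=0\quad\text{whenever}\quad\xi\in Y,\ X\in\g_{-1},\ [X,\xi]=0 .
\end{equation}

The lowest homogeneity in $C^1$ is $-1$, and that part of $C^1$ is
$$\g_{-1}^*\otimes\g_{-2}=\partial\g_{-1}\oplus\bigoplus_{j\in\Sigma}H_{s_j}.$$
Condition (\ref{kill}) defines a $\g_0$-submodule containing $\partial\g_{-1}$. This submodule contains no $H_{s_j}$: the lowest weight vector $e_{\alpha_j}\otimes e_{-\theta}$ violates (\ref{kill}) for $\xi=e_\theta$, $X=e_{-\alpha_j}$. So the submodule is $\partial\g_{-1}$. After subtracting one more exact form, $a$ has homogeneity $\geq0$. Lemma \ref{norm}, applied to the set of weights $\{\mu:\mu(E)\geq0\}$, gives $\phi=0$.

The map $f$ preserves degrees, and each degree is finite dimensional. By (\ref{dim}), $f:T_\Gamma\to\cH^1$ is bijective.

Finally, every $\phi\in T_\Gamma$ is the restriction of an element of $T'$. We have $N'=NN_0$ with $N_0=N'\cap G_0$. Put $\phi'(gg_0)=g_0^{-1}\cdot\phi(g)$. As a form, $\phi'$ is the pullback of $\phi$ transformed by $\Ad_{g_0}^{-1}$, so it is closed. Its values lie in $C^2_\Gamma\cap\ker\partial^*$. On $\Lambda^2\p_+\otimes\g$ the two codifferentials agree, and $E'$ is positive on $\Gamma$. Hence $\phi'\in T'$.
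\end{proof}

\subsection{The quadratic obstruction}
The cup product and the Poisson bracket give a symmetric pairing $\cH^1\times\cH^1\to\cH^2$. On cocycles it is $\{f,f'\}_{ijk}=\{f_{ij},f'_{jk}\}$.

\begin{proposition}\label{quad}
Let $a,b\in\Omega^1$. If both $Da$ and $Db+\frac12[a,a]$ have values in $\vv$, then $f=f(Da)$ satisfies $\{f,f\}=0$.
\end{proposition}
\begin{proof}
The form $\eta_i=\tau(a)-\der k_i$ vanishes on the fibers, so it is a section of $\pi^*T^*U$. We have $\eta_i-\eta_j=\der f_{ij}$. By (\ref{dtau}), the derivative of $\eta_i$ along a vertical vector $X$ is $-\langle\der\zeta,\tilde a(X)\rangle$. In particular $\der_\pi\eta_i$ does not depend on $i$.

Let $\Pi$ be the Poisson tensor. For vertical $X$ and $X'$,
$$\Pi\big(\der_\pi\eta_i(X),\der_\pi\eta_i(X')\big)=\langle\zeta,[\tilde a(X),\tilde a(X')]\rangle .$$
So on the fibers
$$\der_\pi\Pi(\eta_i,\der_\pi\eta_i)=\tau([a,a])=-2\,\der_\pi\tau(b).$$
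Hence $\Pi(\eta_i,\der_\pi\eta_i)+2\tau(b)=\der_\pi l_i$ on the fibers, for some functions $l_i$. Subtracting two of these equations gives
$$\der_\pi(l_i-l_j)=\Pi(\der f_{ij},\der_\pi\eta_j)=\der_\pi\Pi(\eta_i,\eta_j).$$
Thus $\Pi(\eta_i,\eta_j)-l_i+l_j$ descends to $U_i\cap U_j$. The coboundary of this cochain is
$$\Pi(\eta_j,\eta_k)-\Pi(\eta_i,\eta_k)+\Pi(\eta_i,\eta_j)=\Pi(\eta_i-\eta_j,\eta_j-\eta_k)=\{f_{ij},f_{jk}\}.\qedhere$$
\end{proof}

It remains to see that the pairing is not zero.

\subsection{The linear case}

\begin{proposition}\label{sl}
For $A_\ell\{2,\ell-1\}$, $\ell\geq4$, the pairing on $\cH^1$ is nonzero.
\end{proposition}
\begin{proof}
The orbit $\cN$ consists of the nonzero matrices $(x_ip_j)$ with $\sum x_ip_i=0$. Up to a constant, its bracket is induced by the canonical bracket in $(x,p)$. The set $U$ is given by $(x_1,x_2)\neq0$ and $(p_\ell,p_{\ell+1})\neq0$. Its standard affine cover is the product of two covers by two sets each. Hence $H^2(U,\cO)$ is the space of functions on $\{x_1x_2p_\ell p_{\ell+1}\neq0\}$, modulo the span of those in whose denominator one of these four variables is missing.

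The functions
$$f_1=\frac{p_3x_\ell^3}{x_1x_2},\qquad f_2=\frac{x_3p_1^3}{p_\ell p_{\ell+1}}$$
are cocycles for the two covers, and they define elements of $\cH^1$. Up to a constant, their pairing is represented by their Poisson bracket, which is
$$-\frac{x_\ell^3p_1^3}{x_1x_2p_\ell p_{\ell+1}}\Big(1+\frac{3x_3p_3}{x_1p_1}+\frac{3x_3p_3}{x_\ell p_\ell}\Big).$$
Put $x_3=1$ and $p_3=-\sum_{i\neq3}x_ip_i$, and take the coefficient of $(x_1x_2p_\ell p_{\ell+1})^{-1}$. This operation kills the coboundaries. On the bracket it gives $-(1-3-3)x_\ell^3p_1^3\neq0$.
\end{proof}

\subsection{The orthogonal case}

\begin{proposition}\label{so}
For $\mathfrak{so}(n)$, $n\geq8$, and the stabilizer of an isotropic 3-plane, the pairing on $\cH^1$ is nonzero.
\end{proposition}
\begin{proof}
Write the quadratic form as $\sum_{i=1}^3u_ip_i+xy+\sum w_k^2$, with $n-8$ coordinates $w_k$. The orbit $\cN$ consists of the bivectors $v\wedge v'$ of isotropic 2-planes. For two coordinates $q,q'$ write $[qq']=q(v)q'(v')-q'(v)q(v')$. Put $\xi_k=[u_iu_j]$, where $(ijk)$ is a cyclic permutation of $(123)$. Then $U$ is covered by the three affine sets $U_k=\{\xi_k\neq0\}$. The Pl\"ucker relations give
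\begin{equation}\label{plu}
\sum_k\xi_k[u_kq]=0,\qquad[u_3x][u_1y]-[u_3y][u_1x]=\xi_2[xy].
\end{equation}
By the first relation, $c^q_{ij}=[u_kq]/(\xi_i\xi_j)$ is a cocycle, homogeneous of degree $-1$. By the second,
$$c^x_{12}c^y_{23}-c^y_{12}c^x_{23}=\delta,\qquad\text{where}\quad\delta=\frac{[xy]}{\xi_1\xi_2\xi_3}.$$

For quadratic polynomials $F_1,F_2$ on $\g$, the cocycles $F_ic^x$ and $F_ic^y$ define elements of $\cH^1$. For any functions $\sigma,\sigma'$ the Leibniz rule gives
$$\{F_1\sigma,F_2\sigma'\}-\{F_2\sigma,F_1\sigma'\}=\{F_1,F_2\sigma\sigma'\}-\{F_2,F_1\sigma\sigma'\}.$$
Using this and the symmetry of the pairing, we obtain in $\cH^2$
\begin{equation}\label{key}
2\{F_1c^x,F_2c^y\}-2\{F_2c^x,F_1c^y\}=\{F_1,F_2\delta\}-\{F_2,F_1\delta\}.
\end{equation}

Give the $u_i$ weight $-1$, the $p_i$ weight $1$, and the other coordinates weight $0$. Let $\chi$ be the multiple of $\sum[u_ip_i]$ for which $\{\chi,\cdot\}$ is multiplication by the weight. Put $z=[p_1p_2]$. Then $z$ has weight 2 and $\delta$ has weight 6. The first relation in (\ref{plu}) shows that $[u_kq]/(\xi_1\xi_2\xi_3)$ is a coboundary. So $\chi\delta=0$ in $H^2(U,\cO)$.

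Take $F_1=z^2$ and $F_2=z\chi$. The first term on the right of (\ref{key}) vanishes. For the second we have
\begin{align*}
\{z\chi,z^2\delta\}&=z\{\chi,z^2\delta\}+\{z,\chi z^2\delta\}-\{z,\chi\}z^2\delta\\
&=10z^3\delta+0+2z^3\delta=12z^3\delta .
\end{align*}

It remains to show that $z^3\delta\neq0$. We adapt Hochster's well known argument for the minors of a $2\times3$ matrix. Regard each coordinate as the column of its values on $v$ and $v'$. Set
$$(p_1\,p_2)=\mathrm{Id},\qquad p_3=w_k=0,\qquad(u_1\,u_2)=\begin{pmatrix}0&t\\-t&0\end{pmatrix}-\tfrac12(xy^T+yx^T).$$
For all $t$, $x$, $y$, $u_3$ the plane spanned by $v,v'$ is isotropic, and $z=1$. So we have a ring homomorphism $\bbC[\overline{\cN}]\to\bbC[t,x,y,u_3]$.

In the target, the invariants of $(x,y)\mapsto(sx,s^{-1}y)$ form a free module, with basis $1$ and $[xy]$, over the polynomial ring $\bbC[u]$ in the six entries of $(u_1\,u_2\,u_3)$. Project onto these invariants, take the coefficient of $[xy]$, and then project onto $\bbC[u]^{SL(2)}=\bbC[\xi_1,\xi_2,\xi_3]$. The result is a $\bbC[\xi]$-linear map $\bbC[\overline{\cN}]\to\bbC[\xi]$ which sends $z^3[xy]$ to $1$. After localization it sends coboundaries into $\sum_{i<j}\bbC[\xi][(\xi_i\xi_j)^{-1}]$. It sends $z^3\delta$ to $(\xi_1\xi_2\xi_3)^{-1}$, which is not in this sum.
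\end{proof}

\subsection{End of the proof}
We can now prove Theorem \ref{main} B). By Propositions \ref{onto}, \ref{sl} and \ref{so}, the quadratic map
$$Q:T'\to\cH^2,\qquad Q(\phi)=\{f(\phi|_N),f(\phi|_N)\},$$
is nonzero. Hence it is also nonzero on any real form of $T'$.

A smooth family of geometries starting at the flat model gives, in normal coordinates, a curve $(A_s,\kappa_s)$ in $\cM'_\infty$ with $A_s=sa+s^2b+\cdots$. Suppose that the first variation $\phi=Da$ of the curvature is polynomial. Then $\phi\in T'$, and $a$ is polynomial. By Lemma \ref{val}, both $Da$ and $Db+\frac12[a,a]$ have values in $\vv$. This remains true when we discard the terms of $b$ whose degree exceeds twice the top degree of $a$. So we may take $b$ polynomial. Restricting to $N\subset N'$ and applying Proposition \ref{quad}, we get $Q(\phi)=0$.

If all the maps $\cM'_{n+1}\to\cM'_n$ were onto, then by (\ref{par}) every $\phi\in T'$ would be the first variation along such a curve, namely the image of $s\mapsto s\phi$. This contradicts $Q\neq0$, and Theorem \ref{main} is proved. \qed

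\end{document}
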